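# A short, self-contained proof of the (1.3 + ε)-approximation for two-edge-connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kobayashi and Noguchi proved that the minimum 2-edge-connected spanning subgraph problem has a deterministic polynomial-time $(1.3+\varepsilon)$-approximation. We give a short proof from first principles. The algorithm builds one depth-first search tree, buys at most $\varepsilon n$ of its fundamental cycles, and solves the rest by brute force. The analysis is a single counting argument on the tree. It needs no bridge covering, no gluing, no reduction at general 2-vertex cuts, and no matching algorithm.

## 1. Introduction

In the problem 2-ECSS we are given a 2-edge-connected graph and seek a 2-edge-connected spanning subgraph with the fewest edges. We prove the main theorem of Kobayashi and Noguchi [10].

**Theorem 1.** *For every constant $\varepsilon>0$ there is a deterministic polynomial-time $(1.3+\varepsilon)$-approximation algorithm for 2-ECSS.*

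### Previous results

Khuller and Vishkin [9] obtained the ratio $3/2$, and Cheriyan, Sebő and Szigeti [3] obtained $17/12$. The ratio $4/3$ is due to Hunkenschröder, Vempala and Vetta [8] and to Sebő and Vygen [13]. Garg, Grandoni and Jabal Ameli [5] reached $1.326$, and Theorem 1 was derived from their machinery. Bosch-Calvo, Garg, Grandoni, Hommelsheim, Jabal Ameli and Lindermayr [1] then obtained $5/4$, and Hommelsheim, Lindermayr and Liu [7] obtained $5/4-10^{-6}$. A 2026 manuscript of Jabal Ameli on further improvements is cited in [12]; we have not seen it.

The simplest proof of Theorem 1 known to us is that of [1]. Like [5, 7, 10], it has four stages, each with its own case analysis:

1. a reduction to "structured" graphs, which removes all non-isolating 2-vertex cuts;
2. the conversion of a 2-edge-cover into a canonical form;
3. bridge covering;
4. gluing of components.

It also needs a large triangle-free 2-matching. This comes from Hartvigsen's difficult algorithm [6] or from the approximation scheme of [2], whose analysis was shortened in [11]. Kobayashi and Noguchi [10] ask for a simple algorithm with their ratio.

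### What is new

Our contribution is a new algorithm and proof; we do not improve the ratio. Of the four stages we keep only three easy reductions from the first. No result of the papers above is used as a black box.

The main idea is that in any depth-first search (DFS) tree one can contract at most $\varepsilon n$ fundamental cycles so that all remaining blocks have constant size. The contracted instance can then be solved *optimally*. Suppose the contracted cycles contain $k$ tree edges, and ignore terms of order $\varepsilon n$.

* Comparing with an optimal solution shows that we pay at most $\mathrm{opt}+k$.
* For a suitable tree, comparing with the tree plus greedily chosen back edges shows that we pay at most $\frac43\mathrm{opt}-\frac k9$.

The smaller of these two bounds is at most $1.3\,\mathrm{opt}$.

Section 6 also gives a new short proof that local search finds a nearly maximum triangle-free 2-matching.

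### Borrowed ideas

The reductions in Lemma 2 are special cases of those in [5], and Lemma 3 is a variant of the Hamiltonian pairs lemma of [1]. Guiding a search by a degree relaxation goes back to [8], and the use of the triangle-free relaxation is from [10]. The greedy choice of back edges and the resulting partition in Section 5 are the tree carving of [9]. Local search for triangle-free 2-matchings was proposed in [2], and our exchange step is in the spirit of Cunningham's jump-system property [4].

## 2. Easy reductions

Fix $q=\max\{6,\lceil 5/\varepsilon\rceil\}$.

As is standard, we allow edges to be bought more than once. A *solution* of a connected multigraph $G$ is a multiset of edges that crosses every cut at least twice. Let $\mathrm{opt}(G)$ be the least size of a solution.

If $G$ is 2-edge-connected, repetitions can be removed at no cost. Delete one copy of a repeated edge. If the result is not a solution, the remaining copy is its only bridge, and we add another edge of $G$ across the corresponding cut. That edge was not yet used, so the number of repetitions drops.

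It therefore suffices to approximate $\mathrm{opt}(G)$, and we may discard loops and parallel edges whenever they arise. Two facts follow directly from the definition.

* **(F1)** Let $Z$ be a union of cycles. A solution of $G/Z$ together with $Z$ is a solution of $G$. Conversely, a solution of $G$ gives a solution of $G/Z$ after dropping the edges whose ends are identified.
* **(F2)** A multiset is a solution if and only if its restriction to each block is a solution of that block. Here a block is a maximal connected subgraph without a cut vertex.

Call a vertex of a cycle $C$ *inner* if all its neighbours in $G$ lie on $C$. A connected simple graph is *reduced* if it has more than $q$ vertices and satisfies:

* **(R1)** Deleting one vertex, or two adjacent vertices, leaves it connected.
* **(R2)** Any two inner vertices of a cycle of length at most 5 are adjacent.

**Lemma 2.** *Let $\rho\ge 5/4$. A polynomial-time $\rho$-approximation for reduced graphs gives one for all connected graphs.*

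*Proof.* Solve graphs with at most $q$ vertices by brute force. If a larger graph $G$ is not reduced, apply the first possible rule below. Each rule splits or shrinks the edge set, so the recursion takes polynomial time.

*$G$ has a cut vertex.* Recurse on the blocks, using (F2).

*$G-u-v$ is disconnected for some edge $uv$.* Recurse on $G-uv$. We show that this does not increase the optimum. Since $G$ has no cut vertex, $G-uv$ is the union of two connected graphs $G_1,G_2$ that share exactly $u$ and $v$.

Take a solution that uses $uv$ and delete all copies of $uv$. What remains in $G_i$ joins every vertex of $G_i$ to $u$ or $v$, so adding at most one edge of $G_i$ makes it connected. If only one copy was deleted, a $u$–$v$ path survives, and one side needs no new edge. Thus the size does not grow. Every cut separating $u$ from $v$ is now crossed in both $G_1$ and $G_2$, and no other cut has lost an edge.

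*A cycle $C$ of length at most 5 has two nonadjacent inner vertices.* Every solution has at least four edges at these two vertices, all with both ends on $C$. So $\mathrm{opt}(G/C)\le\mathrm{opt}(G)-4$. Recurse on $G/C$ and add $C$, which costs at most $5\le4\rho$. ∎

From now on $G=(V,E)$ is reduced, $n=|V|$ and $\mathrm{opt}=\mathrm{opt}(G)$. Note that $q<n\le\mathrm{opt}$.

**Lemma 3.** *Let $C$ be a cycle of length at most 5, and let $w\notin V(C)$ have a neighbour on $C$. Then some path with vertex set $V(C)\cup\{w\}$ starts at $w$ and ends at a vertex that has a neighbour outside $V(C)\cup\{w\}$.*

*Proof.* Let $A$ be the set of vertices of $C$ with a neighbour outside $V(C)\cup\{w\}$, and let $B$ be the set of those adjacent to $w$. The vertices of $C$ outside $A\cup B$ are inner. We need a Hamiltonian path of $G[V(C)]$ with one end in $A$ and the other in $B$.

Take $b\in B$. Since $n\ge7$ and $G-w-b$ is connected, there is an $a\in A$ with $a\ne b$. If an edge of $C$ has one end in $A$ and the other in $B$, deleting it gives the path. Assume there is no such edge. Then $C=axby$ or $C=axbyz$, and in both cases $x$ is inner. We use (R2).

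If $C=axby$, then $y$ is also inner, and we take $axyb$.

If $C=axbyz$, then $y\notin A$ and $z\notin B$, and we cannot have both $y\in B$ and $z\in A$. So $y$ or $z$ is inner. We take $azyxb$ or $axzyb$, respectively. ∎

## 3. The tree

A *triangle-free 2-matching* is an edge set $M$ such that every component of $(V,M)$ is a path or a cycle of length at least 4. Single vertices count as paths, so there are exactly $n-|M|$ paths. We prove the next lemma in Section 6.

**Lemma 4.** *In polynomial time we can find a triangle-free 2-matching $M$ whose number $p$ of paths satisfies*
$$n+p\le \mathrm{opt}+1+n/q .$$

We use $M$ to steer a depth-first search. Recall that every non-tree edge of a DFS tree is a *back edge*: it joins a vertex to one of its ancestors. A *leaf* is a vertex with no children, so all neighbours of a leaf are its ancestors.

**Lemma 5.** *In polynomial time we can find a DFS tree $T$ of $G$, and declare all but at most $2p+2$ of its leaves* good, *so that:*

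* **(a)** *every good leaf has a back edge to an ancestor at distance at least 5 in $T$;*
* **(b)** *the triples formed by the three nearest ancestors of the good leaves are pairwise disjoint.*

*Proof.* Start at any root $r$. Deleting $r$ from $(V,M)$ leaves cycles of length at least 4 and at most $p+1$ paths. The search proceeds in *runs*. Between runs, each of these cycles is wholly visited or wholly unvisited, and the unvisited vertices of each path form a subpath.

Let $w$ be the current vertex. If it has no unvisited neighbour, backtrack. Otherwise let $U$ be one of these unvisited cycles or subpaths that contains a neighbour of $w$. Choose a path $wv_1\dots v_m$ as follows.

* If $U$ is a cycle, $v_1\dots v_m$ goes once around $U$.
* If $U$ is a path, $v_1\dots v_m$ is a longest subpath of $U$ from a neighbour of $w$ to an end of $U$.

The next run visits these $m$ vertices consecutively, possibly after the reordering described below.

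Call the run *late* if $U$ is a path and at most two of its vertices are left over. Those vertices are used up by a single further run. Hence each path has at most two late runs, and there are at most $2p+2$ in all.

Consider a run that is not late. If $U$ is a path, at least three vertices are left over, and $m$ exceeds their number, because we could have gone the other way from $v_1$. So in all cases $m\ge4$. Moreover, if $m=4$, then $U$ is either a 4-cycle or a 7-vertex path in which only the middle vertex $v_1$ is adjacent to $w$. We reorder the run so that

> $(*)$ the last vertex of the path $wv_1\dots v_m$ has a neighbour in $G$ other than its four predecessors.

If $U$ is a 4-cycle, Lemma 3 does this. Otherwise suppose $(*)$ fails. Since $v_m$ has degree at least 2, it closes a cycle $C=v_i\dots v_m$ of length 3, 4 or 5. This cycle avoids $w$, because for $m=4$ only $v_1$ is adjacent to $w$.

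Reorder $V(C)$ by Lemma 3, applied to $C$ and the predecessor of $v_i$. If $|C|\ge4$, then $(*)$ now holds. If $|C|=3$ and $(*)$ still fails, the new last vertex is adjacent to its fourth predecessor, and we repeat the step with this 5-cycle.

Every leaf of $T$ is the last vertex of a run. Declare it good if that run is not late. Then $(*)$ gives (a). Property (b) holds because the three nearest ancestors of a good leaf belong to its own run. ∎

## 4. The algorithm

Write $T_v$ for the subtree of $T$ rooted at $v$. A back edge *covers* the tree edges on its fundamental cycle. Since $G$ has no bridge, every tree edge $e$ is covered by some back edge. Let $h(e)$ be one whose upper end is closest to the root.

**Algorithm for a reduced graph.**

1. Compute $M$ and $T$ by Lemmas 4 and 5.
2. Choose a set $S$ of at most $n/q$ vertices such that every component of $T-S$ has fewer than $q$ vertices.
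3. For each non-root $s\in S$, take the fundamental cycle of $h(e)$, where $e$ joins $s$ to its parent. Let $Z$ be the union of these cycles.
4. Output $Z$ together with an optimal solution of $G/Z$.

For step 2, work on a copy of $T$. While it has at least $q$ vertices, take a deepest vertex whose subtree has at least $q$ vertices, put it in $S$, and remove that subtree.

The output is a solution by (F1). By (F2) and the next lemma, step 4 can be done by brute force on each block.

**Lemma 6.** *Every block of $G/Z$ has at most $q$ vertices.*

*Proof.* Write $[v]$ for the set of vertices identified with $v$ in $G/Z$. It spans a subtree of $T$. For $s\in S$, the choice of $h$ ensures that every edge leaving $T_s$ has its upper end in $[s]$. In particular, edges whose lower end is in $S$ disappear in $G/Z$.

Let $c$ be a child of some $s\in S$. The edges with lower end in $T_c$ have both ends in $T_c\cup[s]$, and the other edges have no end in $T_c$. Any set $[v]$ that meets both $T_c$ and its complement contains $s$. So in $G/Z$ these two classes of edges share no vertex other than $[s]$, and no block has edges of both classes.

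Given two components of $T-S$, let $c$ be a deepest one of their two top vertices. Then $c$ is a child of a vertex of $S$, and $T_c$ contains one component and misses the other. Hence the lower ends of all edges of a block lie in a single component $D$ of $T-S$. Their upper ends lie in $D$ or in $[s]$, where $s$ is the parent, if any, of the top vertex of $D$. So the block has at most $|D|+1\le q$ vertices. ∎

## 5. The analysis

Let $Z$ consist of $k$ tree edges and $\beta\le n/q$ back edges, and let $\mathrm{ALG}$ be the size of the output. Since $\mathrm{opt}(G/Z)\le\mathrm{opt}$,
$$\mathrm{ALG}\le \mathrm{opt}+k+\beta. \tag{1}$$

For a second bound, start with $F=T\cup Z$. While some tree edge is not covered by a back edge of $F$, *mark* a deepest such edge $e$ and add $h(e)$ to $F$. Let $\mu$ be the number of marked edges. The final $F$ is a solution containing $Z$. By (F1), our output is a smallest such solution, so
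$$\mathrm{ALG}\le n-1+\beta+\mu. \tag{2}$$

No edge of $Z$ is marked. The marking has two further properties.

* **(M1)** *No back edge covers two marked edges.* Otherwise the lower one, $e$, was marked first, and $h(e)$ then covered the upper one.
* **(M2)** *The tree edge at a leaf is marked or lies in $Z$.* If it is not in $Z$, it is first covered by some $h(e)$ with $e$ on the path from the leaf to the root. As $e$ was a deepest uncovered edge, $e$ is the leaf edge itself.

**Lemma 7.** $\;9\mu+k\le 3n+6(2p+2)+9\beta$.

*Proof.* Deleting the marked edges splits $T$ into $\mu+1$ subtrees, called *parts*. There are three kinds.

* A part is *special* if it contains the root or an edge of $Z$. The tree path of each of the $\beta$ fundamental cycles lies in one part, so at most $\beta+1$ parts are special.
* A *tip* is a part consisting of a single leaf of $T$. It is good if that leaf is good.
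* All other parts are *ordinary*.

For a part $P$, let $|P|$ be its number of vertices and $k(P)$ its number of edges in $Z$. Let $j(P)$ be the number of good tips whose parent lies in $P$.

*Claim 1. Every ordinary part $P$ has $|P|\ge3$.*

Let $x$ be the top vertex of $P$. By (M2), $P$ contains no leaf of $T$, so $T_x\setminus P$ is nonempty. The set $V\setminus T_x$ contains the root. An edge between these two sets would be a back edge covering two marked edges, contrary to (M1). So $G-P$ is disconnected. Since $P$ is connected, (R1) gives $|P|\ge 3$.

*Claim 2. If $j(P)\ge1$, then $|P|\ge 3j(P)+2$.*

By Lemma 5(a) and (M1), $P$ contains the five nearest ancestors of each of these $j(P)$ tips. By Lemma 5(b), their three nearest ancestors give $3j(P)$ distinct vertices. The fourth and fifth ancestors of a shallowest one of these tips have smaller depth than all those vertices, and give two more.

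Every part now satisfies
$$
9+k(P)+6j(P)\;\le\;3|P|+
\begin{cases}
0&\text{if $P$ is ordinary,}\\
6&\text{if $P$ is a tip,}\\
9&\text{if $P$ is special.}
\end{cases}
$$
For an ordinary part, $k(P)=0$, and the two claims give $|P|\ge2j(P)+3$. For a tip, both sides equal 9. For a special part, $k(P)\le|P|$, and $6j(P)\le2|P|$ by Claim 2.

Sum over all parts. Each good tip contributes 6 on the right and, through some $j(P)$, also 6 on the left. At most $2p+2$ tips are not good. Therefore
$$9(\mu+1)+k\le 3n+6(2p+2)+9(\beta+1). \qquad ∎$$

**Proof of Theorem 1.** Add (1) to nine times (2). Then apply Lemma 7, Lemma 4 and $\beta\le n/q$:
$$
\begin{aligned}
10\,\mathrm{ALG}
&\le \mathrm{opt}+9n-9+10\beta+(9\mu+k)\\
&\le \mathrm{opt}+12(n+p)+19\beta+3\\
&\le 13\,\mathrm{opt}+31n/q+15 .
\end{aligned}
$$
Since $q<n\le\mathrm{opt}$, the last expression is at most $(13+46/q)\,\mathrm{opt}$. As $q\ge5/\varepsilon$, we get $\mathrm{ALG}\le(1.3+\varepsilon)\,\mathrm{opt}$ on reduced graphs. Lemma 2 extends this to all graphs. Every step is deterministic and takes polynomial time for fixed $\varepsilon$. ∎

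## 6. Proof of Lemma 4

**A large triangle-free 2-matching exists.** Take a DFS tree of an optimal 2-edge-connected spanning subgraph. Each leaf is the lower end of a back edge, so there are at most $\mathrm{opt}-n+1$ leaves. Let every non-leaf keep the edge to one of its children. This gives a set $M^*$ of disjoint paths covering $V$, one for each leaf, so
$$n-|M^*|\le\mathrm{opt}-n+1 .$$
It suffices to find a triangle-free 2-matching $M$ with $|M|\ge|M^*|-n/q$.

**Local search.** Start with $M=\emptyset$. While some larger triangle-free 2-matching differs from $M$ in at most $2\cdot4^{51q}$ edges, replace $M$ by it. This takes polynomial time for fixed $q$. Suppose, for a contradiction, that the final $M$ has $|M|<|M^*|-n/q$.

**Moves.** Let $N\subseteq M\cup M^*$ be a triangle-free 2-matching. Call $v$ *deficient* if its degree in $N$ is less than its degree in $M^*$. A *move at $v$* adds an edge $vu\in M^*\setminus N$ and deletes at most one edge of $N\setminus M^*$ at $u$, so that the result is again a triangle-free 2-matching.

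Every deficient vertex $v$ has a move. It has degree at most 1 in $N$, and at least one edge $vu\in M^*\setminus N$.

* Suppose some such edge closes no triangle with $N$. Add it. If $u$ now has degree 3, delete an edge at $u$ that is not in $M^*$.
* Otherwise $N$ contains a two-edge path $vzu$. Only one such path starts at $v$, so $vu$ is the only edge of $M^*\setminus N$ at $v$. Since $v$ is deficient, $vz\in M^*$. Since $M^*$ has no triangle, $zu\notin M^*$. Replace $zu$ by $vu$.

The *support* of a move is the set of the at most three ends of the edges it changes. Whether a move is legal depends only on the edges of $N$ that meet its support. So moves with disjoint supports do not affect each other.

**Rounds.** Start with $N=M$. As long as $|N|=|M|$, the degree sums of $M^*$ and $N$ differ by more than $2n/q$, so more than $n/q$ vertices are deficient. Pick one move at each of them.

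The support of a move at $v$ lies within distance 2 of $v$ in $M\cup M^*$, a graph of maximum degree at most 4. Hence each vertex lies in at most $1+4+12=17$ of the supports, and each support meets at most 51 of them, itself included. We can therefore select more than $n/(51q)$ moves with disjoint supports. Performing these moves is one *round*.

Every move adds an edge of $M^*$ that is never deleted, and $|M^*|\le n$. So within the first $51q$ rounds, some move deletes nothing.

**A small improvement.** Keep that move. Go backwards through the earlier rounds, keeping every move whose support meets the support of a move already kept. A support meets at most three supports of any one round, so each round multiplies the number of kept moves by at most 4. Thus at most $4^{51q}$ moves are kept.

For each kept move, we have kept all earlier moves that change an edge meeting its support. So the kept moves alone can legally be applied to $M$, in their original order. None decreases the size, one increases it, and together they change at most $2\cdot4^{51q}$ edges. This contradicts the termination of the local search. ∎

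**Remark.** The local search is the only step in which the exponent of the running time depends on $\varepsilon$. Replacing it by the scheme of [2, 11] gives total time $n^{O(1/\varepsilon)}$ for fixed $\varepsilon$. Replacing it by Hartvigsen's algorithm [6] gives time $f(\varepsilon)\,n^{O(1)}$. Neither is needed for Theorem 1.
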